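\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\rmd}{{\rm d}}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp criteria for convergence and oscillation\\ in Hawkes networks with multiplicative inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-field intensities of the excitatory-inhibitory Hawkes network of Duval, Lu\c con and Pouzat. Their convergence theorem combines a condition on a one-dimensional map $\Phi$ with an a priori hypothesis on the solution. We remove the latter and find the optimal condition on the map: all networks with map $\Phi$ converge, for all memory kernels, if and only if $\Phi\circ\Phi(u)\geq u$ below the fixed point. For every family of inhibition functions that they consider, we obtain an exact threshold between convergence for all kernels and a limit cycle for some kernels. This disproves their two conjectures on convex inhibition. We also show that the intensities are bounded whenever the inhibitory population is self-exciting and subcritical, and can be unbounded without this self-excitation.
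\end{abstract}

\section{Introduction}

\subsection{Biological motivation}

In the cortex, excitatory neurons drive inhibitory neurons, which in turn restrain them. Such a loop may hold the activity at a steady level, produce a rhythm, or fail to prevent a runaway. The outcome depends both on the strengths of the synapses and on their time courses. Since the time courses vary widely, it is natural to look for criteria that involve the strengths alone. We give such criteria for the model of Duval, Lu\c con and Pouzat \cite{DLP}.

\subsection{The model}

The network of \cite{DLP} is a system of $N$ interacting Hawkes processes. A proportion $\alpha\in(0,1)$ of them forms the excitatory population $A$, and the others form the inhibitory population $B$. Inhibition multiplies the firing rate of $A$ by a factor in $[0,1]$. In the linear version of the model, the intensities converge as $N\to\infty$ to the solution of
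\begin{equation}\label{eq:orig}
\begin{cases}
\lambda^A_t=\Big(\mu_A+\alpha\int_0^t h_1(t-s)\lambda^A_s\,\rmd s\Big)\,\Phi_{B\to A}\Big((1-\alpha)\int_0^t h_2(t-s)\lambda^B_s\,\rmd s\Big),\\[2mm]
\lambda^B_t=\mu_B+(1-\alpha)\int_0^t h_3(t-s)\lambda^B_s\,\rmd s+\Phi_{A\to B}\Big(\alpha\int_0^t h_4(t-s)\lambda^A_s\,\rmd s\Big).
\end{cases}
\end{equation}
The memory kernels $h_i$ are nonnegative and integrable. The inhibition $\Phi_{B\to A}$ is nonincreasing and the feedback $\Phi_{A\to B}$ is nondecreasing. The synaptic strengths are $\kappa_i=\alpha\|h_i\|_1$ for $i=1,4$ and $\kappa_i=(1-\alpha)\|h_i\|_1$ for $i=2,3$. This paper is about the behavior of \eqref{eq:orig} as $t\to\infty$.

\subsection{Earlier work on inhibition with memory}

\subsubsection{Hawkes processes}

The main longtime result of \cite{DLP} is Theorem 3.10 there (we use the numbering of the arXiv version). It concerns the case $\kappa_2\kappa_4>0$, $\kappa_3<1$, $\mu_A>0$. It involves a nonincreasing map $\Phi$, finite on a half-line $\I$ and with fixed point $\ell$, whose definition we recall in Section~\ref{sec:hyp}. Suppose that
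\begin{equation}\tag{U}\label{U}
(\ell,\ell)\ \text{is the only pair }(u,v)\in\I^2\text{ such that }\Phi(v)\le u\le \ell\le v\le\Phi(u).
\end{equation}
The theorem then says that the intensities converge if and only if $\underline\ell_B:=\liminf_{t\to\infty}\lambda^B_t$ belongs to $\I$. Four questions are raised in \cite{DLP}.
\begin{enumerate}
\item Can $\limsup_{t\to\infty}\lambda^A_t$ be infinite (Section 3.3.1)?
\item What is a necessary and sufficient condition for convergence (Section 3.3.3)?
\item Does convex inhibition force $\underline\ell_B\in\I$, and does it force convergence? Both are conjectured (Section 3.3.3, Remark 5.6 and Section 6).
\item Do the limit cycles seen in simulations with sigmoid inhibition really exist (Section 6)?
\end{enumerate}
For a single population, Duval and Lu\c con \cite{DL} have since proved local stability, rates of convergence and, in the excitatory case, instability results. Ditlevsen and L\"ocherbach \cite{DiL} obtained oscillations for additive cyclic networks with Erlang kernels. These works do not cover \eqref{eq:orig}, and we know of no earlier answer to the four questions.

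\subsubsection{Delay equations}

Comparing a delayed feedback loop with a one-dimensional map is classical; see \cite{MPN,IS} and, for small-gain theorems, \cite{ES}. The closest results to ours are the dichotomies of Enciso \cite{E} and of Liz and R\"ost \cite{LR}. They show that, under a Schwarzian derivative condition, certain delay differential equations are either globally stable for every delay or have periodic solutions for some delays. Corollary~\ref{cor:S} below follows this pattern. In our setting the kernels are arbitrary, the history is prescribed, and self-excitation can make $\Phi$ infinite. Berezansky and Braverman \cite{BB} showed that two different delays in a Mackey--Glass production term can create unbounded solutions.

Our proofs borrow Singer's use of the Schwarzian derivative \cite{S}, Wright's argument that slow oscillations cannot decay to an unstable equilibrium \cite{W}, and the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite{MPS}. We also compare a solution with its own translates, in the spirit of the sliding method \cite{BN}.

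\subsection{The effect of inhibition: boundedness, convergence and rhythms}

Theorem~\ref{th:bounded} and Proposition~\ref{prop:ex} answer the first question. The intensities are always bounded if $0<\kappa_3<1$, and they can be unbounded if $\kappa_3=0$.

Our main result, Theorem~\ref{th:main}, gives the optimal condition on $\Phi$ for convergence, with no hypothesis on the solution. For an individual network, we show that convergence for all kernels is in general not determined by $\Phi$. It is so determined for all the examples of \cite{DLP}, and we compute the exact thresholds. Beyond these thresholds there are limit cycles, for suitable kernels. This happens for convex as well as sigmoid inhibition, so both conjectures are false.

\subsection{Organization of the paper}

Section~\ref{sec:results} contains the hypotheses, the general results and a discussion of what remains open. Section~\ref{sec:examples} treats examples. Boundedness and convergence are proved in Section~\ref{sec:proofconv}, and oscillations in Section~\ref{sec:proofosc}.

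\section{Longtime behavior of the mean-field intensities}\label{sec:results}

\subsection{Hypotheses and notation}\label{sec:hyp}

Put $f(y)=\Phi_{B\to A}(\kappa_2y)$, $g(x)=\Phi_{A\to B}(\kappa_4x)$ and $p_i=h_i/\|h_i\|_1$, with $p_i$ arbitrary if $\kappa_i=0$. Write $x=\lambda^A$ and $y=\lambda^B$, both extended by $0$ to negative times, and let $p*w(t)=\int_0^\infty p(r)w(t-r)\,\rmd r$. Then \eqref{eq:orig} reads, for $t\ge0$,
\begin{equation}\label{eq:sys}
x=(\mu_A+\kappa_1\,p_1*x)\,f(p_2*y),\qquad y=\mu_B+\kappa_3\,p_3*y+g(p_4*x).
\end{equation}
The following is assumed throughout.

\begin{assumption}\label{ass}
We have $\mu_A>0$, $\mu_B\ge0$, $\kappa_1\ge0$, $\kappa_2\kappa_4>0$ and $0\le\kappa_3<1$. The function $f:[0,\infty)\to[0,1]$ is Lipschitz and nonincreasing, with $f(\infty)=0$. The function $g$ is Lipschitz and nondecreasing, with $g(0)=0$ and $g(\infty)=\infty$.
\end{assumption}

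System \eqref{eq:sys} has a unique continuous nonnegative solution on $[0,\infty)$ \cite[Proposition 2.7]{DLP}. A \emph{model} is a choice of $(\mu_A,\mu_B,\kappa_1,\kappa_3,f,g)$. The \emph{kernels} are the four probability densities $p_i$ on $[0,\infty)$. The kernels that we construct are bounded and vanish at infinity, so they are admissible in \cite{DLP}. Set
\[
y_0=\frac{\mu_B}{1-\kappa_3},\qquad \I=\{y\ge0:\kappa_1f(y)<1\},\qquad y^*=\inf\I,
\]
\[
\Psi_1(y)=\frac{\mu_Af(y)}{1-\kappa_1f(y)}\ \ (y\in\I),\qquad \Psi_2(x)=y_0+\frac{g(x)}{1-\kappa_3},\qquad \Phi=\Psi_2\circ\Psi_1 .
\]
We let $\Psi_1=\infty$ on $[0,\infty)\setminus\I$, $\Psi_1(\infty)=0$ and $\Psi_2(\infty)=\infty$. Then $\Phi:[0,\infty]\to[y_0,\infty]$ is continuous and nonincreasing, and $\Phi(\infty)=y_0$. It has a unique fixed point $\ell$, which lies in $\I$. Put $\ell_A=\Psi_1(\ell)$. A model \emph{converges for all kernels} if $(\lambda^A_t,\lambda^B_t)\to(\ell_A,\ell)$ for every choice of $p_1,\dots,p_4$.

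The central condition is
\begin{equation}\tag{C}\label{C}
\Phi(\Phi(u))\ge u\qquad\text{for all }u\in[y_0,\ell].
\end{equation}
Call $(u,v)$ an \emph{expanding pair} if $\Phi(v)<u<v<\Phi(u)$. Such a pair satisfies $y_0<u<\ell<v$.

\begin{lemma}\label{lem:C}
Condition \eqref{C} holds if and only if there is no expanding pair. It follows from \eqref{U}, and it implies $y^*\le y_0$, hence $\kappa_1f(y_0)\le1$.
\end{lemma}

\begin{proof}
An expanding pair satisfies $\Phi(\Phi(u))\le\Phi(v)<u$. Conversely, let $\Phi(\Phi(u))<u\le\ell$. Then $u<\ell\le\Phi(u)$, and $(u,v)$ is expanding for every $v<\Phi(u)$ close enough to $\Phi(u)$.

If $(u,v)$ is expanding and $u\notin\I$, it remains expanding when $u$ is replaced by a number slightly above $y^*$. So an expanding pair contradicts \eqref{U}. Finally, if $y^*>y_0$, then $\Phi(\Phi(y^*))=\Phi(\infty)=y_0<y^*\le\ell$.
\end{proof}

\subsection{A general result of boundedness}

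\begin{theorem}\label{th:bounded}
Both $\lambda^A$ and $\lambda^B$ are bounded on $[0,\infty)$ in each of the following cases:
\[
\text{\rm(a) }\kappa_3>0;\qquad\text{\rm(b) }p_2>0\text{ on some half-line};\qquad\text{\rm(c) }\kappa_1f(y_0)\le1.
\]
\end{theorem}

In cases (a) and (b), the self-excitation $\kappa_1$ may be arbitrarily large. Some hypothesis is needed, since Proposition~\ref{prop:ex} gives a model with $\kappa_3=0$ in which both intensities are unbounded.

Item 1 of \cite[Theorem 3.10]{DLP} asserts that $\lambda^B$ is bounded for every $\kappa_3<1$. Its proof uses a bound on $\lambda^A$ that is established only when $\underline\ell_B\in\I$. Thus the assertion is true for $0<\kappa_3<1$, by Theorem~\ref{th:bounded}, and false in general for $\kappa_3=0$.

\subsection{The main result}

We say that the solution \emph{tends to a limit cycle} if the locally uniform limit points of $(\lambda^A_{t+\cdot},\lambda^B_{t+\cdot})$, as $t\to\infty$, are the translates of a single nonconstant periodic function.

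\begin{theorem}\label{th:main}
Consider a model satisfying Assumption~\ref{ass}.
\begin{enumerate}
\item If \eqref{C} holds, the model converges for all kernels.
\item If \eqref{C} fails, there is a model with the same constants $\mu_A,\mu_B,\kappa_1,\kappa_3$ and the same map $\Phi$, and there are kernels, for which neither intensity converges.
\item Suppose that one of the following holds:
\begin{enumerate}
\item $y^*>y_0$ (which is the case if $\kappa_1f(y_0)>1$);
\item $f$ is differentiable at $\ell$, $g$ is differentiable at $\ell_A$, and $|\Phi'(\ell)|>1$.
\end{enumerate}
Then there are kernels for which the intensities of the given model are bounded and neither converges. In case {\rm(a)}, they satisfy $\underline\ell_B\notin\I$. If $f$ and $g$ are $\mathcal C^1$ on $(0,\infty)$ with $f'<0<g'$, the solution tends to a limit cycle.
\item Suppose that $y_0\in\I$ and $|\Phi'(\ell)|<1$. Then $\Phi$, restricted to $[y_0,\infty)$, is conjugate by an increasing piecewise affine bijection to the map of a model that converges for all kernels.
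\end{enumerate}
\end{theorem}

Item 4 rests on a second criterion, which gives convergence when \eqref{C} fails. For $y_0\in\I$ and $d\geq0$, put
\begin{gather*}
\omega_f(d)=\sup_{y\ge y_0}\big(f(y)-f(y+d)\big),\qquad \omega_g(d)=\sup_{x\ge0}\big(g(x+d)-g(x)\big),\\
\Gamma(d)=\frac1{1-\kappa_3}\,\omega_g\Big(\frac{\mu_A\,\omega_f(d)}{(1-\kappa_1f(y_0))^2}\Big).
\end{gather*}

\begin{theorem}\label{th:beyond}
Suppose that $y_0\in\I$. If there is $d>0$ such that $\Gamma(d)<d$ and every expanding pair satisfies $v-u>d$, then the model converges for all kernels.
\end{theorem}

\begin{example}\label{ex:beyond}
Take $\mu_A=20$, $\mu_B=0$, $g(x)=x$ and $(1-\kappa_1)^2(1-\kappa_3)>5/6$, with $\kappa_1<1$. Let $f$ equal $1$ on $[0,1]$, $1/2$ on $[2,18]$ and $0$ on $[19,\infty)$, and interpolate linearly. The pair $(1,19)$ is expanding, so \eqref{C} and \eqref{U} fail. On $[2,18]$ the map $\Phi$ is constant, with value $\ell\in[10,12]$. Hence every expanding pair has $u<2$ and $v>18$. Since $\omega_f(12)=1/2$, we have $\Gamma(12)<12$, and the model converges for all kernels.
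\end{example}

\subsection{Remarks on the main result}

By Lemma~\ref{lem:C}, item 1 contains the convergence statement of \cite{DLP}, and the hypothesis $\underline\ell_B\in\I$ is not needed. Items 1 and 2 together say that \eqref{C} is necessary and sufficient for the convergence, for all kernels, of all models with map $\Phi$.

Up to borderline cases, Theorem~\ref{th:main} classifies what the dynamics of $\Phi$ determine:
\begin{itemize}
\item under \eqref{C}, every model converges for all kernels;
\item if $y^*>y_0$ or $|\Phi'(\ell)|>1$, every model oscillates for some kernels;
\item if \eqref{C} fails while $y_0\in\I$ and $|\Phi'(\ell)|<1$, both behaviors occur in the conjugacy class of $\Phi$.
\end{itemize}
Applying item 2 to Example~\ref{ex:beyond} gives two models with the same constants and the same map, of which exactly one converges for all kernels. So no condition on $\Phi$ and the constants can be necessary and sufficient for individual models in general.

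We do not have an exact criterion for an individual model with arbitrary $f$ and $g$, nor for fixed kernels. Our limit cycles use exponential kernels, one of them delayed. For the indicator kernels simulated in \cite{DLP}, we prove nonconvergence only in the example of Proposition~\ref{prop:ex}.

\section{Examples}\label{sec:examples}

\subsection{Two exact criteria}

Let $Sh=h'''/h'-\frac32(h''/h')^2$ denote the Schwarzian derivative of $h$.

\begin{corollary}\label{cor:S}
Let $f$ and $g$ be $\mathcal C^3$ on $(0,\infty)$, with $f'<0<g'$, $Sf\le0$ and $Sg\le0$. The model converges for all kernels if and only if
\[
\kappa_1f(y_0)\le1\qquad\text{and}\qquad|\Phi'(\ell)|\le1 .
\]
Otherwise the solution tends to a limit cycle for some kernels.
\end{corollary}

\begin{proof}
If either inequality fails, apply item 3 of Theorem~\ref{th:main}. Suppose that both hold. Then $\Phi$ maps $(y_0,\infty)$ into itself, and $T=\Phi\circ\Phi$ is increasing there. The chain rule for $S$ and its invariance under M\"obius maps give $ST\le0$, which means that $(T')^{-1/2}$ is convex.

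An expanding pair would satisfy $T(u)<u$ and $T(v)>v$. By the mean value theorem, $T'>1$ at some point on each side of $\ell$. Convexity then gives $\Phi'(\ell)^2=T'(\ell)>1$, a contradiction. So \eqref{C} holds.
\end{proof}

The next criterion needs no further hypothesis on $f$. It identifies the property that replaces convexity.

\begin{corollary}\label{cor:H}
Let $g$ be linear, and fix $f,g,\mu_B,\kappa_1,\kappa_3$. The model converges for all kernels and all $\mu_A>0$ if and only if
\[
H(y)=\frac{(y-y_0)f(y)}{(1-\kappa_1f(y))_+}
\]
is finite and nondecreasing on $(y_0,\infty)$.
\end{corollary}

\begin{proof}
We have $\Phi(y)-y_0=c\mu_AH(y)/(y-y_0)$ for a constant $c>0$. An expanding pair therefore satisfies
\[
c\mu_AH(v)<(u-y_0)(v-y_0)<c\mu_AH(u),
\]
which is impossible if $H$ is nondecreasing.

If $H$ is infinite somewhere, then $y^*>y_0$ and item 3(a) applies. Otherwise $H$ is locally Lipschitz. If it is not nondecreasing, there is a point $w$ at which $f$ is differentiable and $H'(w)<0$, and then $H(w)>0$. Choose $\mu_A$ so that $\ell=w$. Then $\Phi'(\ell)=-1+(w-y_0)H'(w)/H(w)<-1$, and item 3(b) applies.
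\end{proof}

For the next two subsections, take $\Phi_{A\to B}(x)=x$ and put
\[
a=\kappa_2y_0,\qquad b=\frac{\kappa_2\kappa_4}{1-\kappa_3},\qquad w=\kappa_2\ell,\qquad \psi=\frac{\Phi_{B\to A}}{1-\kappa_1\Phi_{B\to A}} .
\]
Then $w=a+b\mu_A\psi(w)$ and $|\Phi'(\ell)|=(w-a)|\psi'(w)|/\psi(w)$. Whenever one of the criteria below fails, the solution tends to a limit cycle for some kernels.

\subsection{Polynomial and sigmoid inhibition}

Let $\Phi_{B\to A}(z)=1/(1+\tau z^\beta)$, with $\tau,\beta>0$. For $\beta<1$ this function is not Lipschitz at $0$. The proofs of items 1 and 3 use only the continuity of $f$, so they still apply to every continuous solution.

\emph{If $\beta\le1$, the model converges for all kernels if and only if $\kappa_1\le1+\tau a^\beta$.} Necessity is item 3(a). For sufficiency, concavity gives, for $z>a$,
\[
1-\kappa_1+\tau z^\beta\ge\tau(z^\beta-a^\beta)\ge\beta\tau z^{\beta-1}(z-a),
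\]
so $H$ is nondecreasing. The sufficiency of the strict inequality is \cite[Proposition 5.3]{DLP}. At $\beta=1$ and $\kappa_1=1+\tau a$, the map $\Phi$ is an involution of $(y_0,\infty)$, so \eqref{U} fails although \eqref{C} holds.

\emph{If $\beta>1$, the model converges for all kernels if and only if}
\[
\kappa_1\le1+\tau a^\beta\qquad\text{and}\qquad\beta\tau w^{\beta-1}(w-a)\le1-\kappa_1+\tau w^\beta .
\]
Indeed $S\Phi_{B\to A}(z)=(1-\beta^2)/(2z^2)<0$, so Corollary~\ref{cor:S} applies. When $\mu_B=0$ and $\tau=R^{-\beta}$, the criterion becomes
\[
\kappa_1<1\qquad\text{and}\qquad b\mu_A\le R\,\frac{\beta(1-\kappa_1)}{\beta-1}\Big(\frac{1-\kappa_1}{\beta-1}\Big)^{1/\beta}.
\]
As $\beta\to\infty$, the bound tends to $R(1-\kappa_1)$, which is the transition derived heuristically in \cite[Section 6.1]{DLP}. For the parameters simulated there ($\kappa_i=1/2$, $R=1$, $\beta=1000$), the threshold is $\mu_A\approx0.9934$. Those simulations converge at $\mu_A=0.99$ and oscillate at $\mu_A=1.01$.

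Corollary~\ref{cor:S} also covers the arctangent sigmoid of \cite{DLP}, since $S\arctan(z)=-2/(1+z^2)^2$.

\subsection{Exponential inhibition}

Let $\Phi_{B\to A}(z)=e^{-\tau z}$, whose Schwarzian derivative is $-\tau^2/2$. With $k=\kappa_1e^{-\tau a}$ and $s=\tau(w-a)$, we have
\[
s(e^s-k)=\tau b\mu_Ae^{-\tau a},\qquad|\Phi'(\ell)|=\frac{s}{1-ke^{-s}}.
\]
For $k<1$, let $s_k$ be the positive root of $s=1-ke^{-s}$. By Corollary~\ref{cor:S}, \emph{the model converges for all kernels if and only if}
\[
k<1\qquad\text{and}\qquad\tau b\mu_Ae^{-\tau a}\le s_k^2\,e^{s_k}.
\]
Here $\Phi_{B\to A}$ and $\Phi$ are convex. Taking $k>1$ disproves the conjecture that $\underline\ell_B\in\I$. Taking $\mu_A$ large disproves the conjecture of convergence, even when $\kappa_1<1$.

\subsection{Piecewise linear inhibition}

The last two examples also have convex inhibition. The second shows that the conjectures already fail for indicator kernels without delay.

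\begin{proposition}\label{prop:ex}
Let $f(y)=(1-y)_+$, $g(x)=x$ and $\mu_B=\kappa_3=0$.
\begin{enumerate}
\item If $\mu_A=128$, $\kappa_1=32$, $p_1=\frac14\one_{[2,6]}$ and $p_2=p_4=\one_{[1/2,3/2]}$, then $\lambda^A$ and $\lambda^B$ are unbounded.
\item If $\mu_A=1$, $p_1=p_2=p_4=\one_{[0,1]}$ and $\kappa_1$ is large enough, then $\underline\ell_B=0\notin\I$ and $\limsup_{t\to\infty}\lambda^B_t\ge\kappa_1/4$.
\end{enumerate}
\end{proposition}

\section{Proofs of boundedness and convergence}\label{sec:proofconv}

We use the following fact about densities $p,p'$. The function $\min(p,1)*\min(p',1)$ is continuous and not identically zero, so $p*p'$ is positive on an open interval. If $p*p>0$ on an open interval $J$, then $p^{*2k}>0$ on $kJ$. Hence $\sum_{k\ge1}p^{*k}$ is positive on a half-line.

\subsection{Proof of Theorem~\ref{th:bounded}}

The second equation gives $\sup y\le\Psi_2(\sup x)$, so it is enough to bound $x$. Put $q=\sum_{k\ge0}\kappa_3^k\,p_2*p_3^{*k}$, which has integral $1/(1-\kappa_3)$. Iterating the second equation gives
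\begin{equation}\label{eq:res}
p_2*y\ge q*\big(\mu_B\one_{[0,\infty)}+g(p_4*x)\big).
\end{equation}
In particular $\liminf_{t\to\infty}p_2*y(t)\ge y_0$.

\paragraph{Rescaling at record times.}
Suppose that $x$ is unbounded, and take $t_n\to\infty$ with $M_n:=x(t_n)=\max_{[0,t_n]}x\to\infty$. For $s\ge0$, let $z_n(s)=x(t_n-s)/M_n\in[0,1]$. Along a subsequence, $z_n$ converges weak-$*$ in $L^\infty(0,\infty)$ to some $z$ with $0\le z\le1$.

Write $T_pz(s)=\int_0^\infty p(r)z(s+r)\,\rmd r$, so that $T_pz_n\to T_pz$ pointwise. For $s\le t_n$,
\begin{equation}\label{eq:zn}
z_n(s)=\Big(\frac{\mu_A}{M_n}+\kappa_1T_{p_1}z_n(s)\Big)f\big(p_2*y(t_n-s)\big).
\end{equation}
With $k=\kappa_1f(y_0)$, this gives $\limsup_nz_n(s)\le kT_{p_1}z(s)$ for every $s$. Since $z_n(0)=1$,
\begin{equation}\label{eq:z}
z\le k\,T_{p_1}z\ \text{ a.e.},\qquad 1\le k\,T_{p_1}z(0).
\end{equation}
Let $E=\{s:T_{p_4}z(s)>0\}$. For $s\in E$ we have $g(p_4*x(t_n-s))=g(M_nT_{p_4}z_n(s))\to\infty$. By \eqref{eq:res}, Fatou's lemma and \eqref{eq:zn},
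\begin{equation}\label{eq:kill}
\int_0^\infty q(r)\one_E(s+r)\,\rmd r>0\quad\Longrightarrow\quad z_n(s)\to0 .
\end{equation}

\paragraph{Cases (a) and (b).}
Here $q$ is positive on a half-line. By \eqref{eq:z}, $z\neq0$. We claim that the essential support of $z$ is unbounded. Otherwise, let $s_0>0$ be its maximum and choose $\varepsilon\in(0,s_0)$ with $k\int_0^\varepsilon p_1<1$. The essential supremum $m>0$ of $z$ on $(s_0-\varepsilon,s_0)$ would satisfy $m\le km\int_0^\varepsilon p_1<m$.

Hence $\int_S^\infty T_{p_4}z>0$ for every $S$, so $E$ meets every half-line in a set of positive measure. Then \eqref{eq:kill} gives $z_n(0)\to0$, a contradiction.

\paragraph{Case (c).}
Here $k\le1$. Iterating \eqref{eq:z} gives $\int p_1^{*j}z\ge1$ for every $j\ge1$. Since $z\le1$, it follows that $z=1$ a.e.\ on a half-line $[S,\infty)$, which is then contained in $E$. By \eqref{eq:kill}, $z_n\to0$ pointwise on $[S,\infty)$. So $z=0$ a.e.\ there, a contradiction.\qed

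\subsection{Entire solutions}\label{sec:entire}

An \emph{entire solution} is a bounded, continuous, nonnegative pair $(x,y)$ that satisfies \eqref{eq:sys} on all of $\R$. The convolution of a bounded function with a density is uniformly continuous. So entire solutions are uniformly continuous, and so is the solution of \eqref{eq:sys} on $[0,\infty)$ if it is bounded. In that case, by the Arzel\`a--Ascoli theorem and dominated convergence, its translates by any $t_n\to\infty$ have a subsequence converging locally uniformly to an entire solution.

Let $(x,y)$ be an entire solution, and put $u=\inf y$ and $v=\sup y$. As in \cite{DLP}, taking infima and suprema in \eqref{eq:sys} gives
\begin{equation}\label{eq:ineq}
\Psi_1(v)\le\inf x\le\sup x\le\Psi_1(u),\qquad \Psi_2(\inf x)\le u\le v\le\Psi_2(\sup x).
\end{equation}
For the first inequality, note that $\inf x\ge(\mu_A+\kappa_1\inf x)f(v)$ forces $\kappa_1f(v)<1$.

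It follows that $\Phi(v)\le u\le v\le\Phi(u)$. It also follows that if $x$ or $y$ is constant, then $(x,y)\equiv(\ell_A,\ell)$. Consequently, if the solution of \eqref{eq:sys} is bounded and one intensity converges, then the pair converges to $(\ell_A,\ell)$.

\begin{proposition}\label{prop:entire}
Let $(x,y)$ be an entire solution with $u=\inf y<v=\sup y$.
\begin{enumerate}
\item There is an expanding pair in $[u,v]^2$.
\item If $y_0\in\I$, then $\Gamma(d)\ge d$ for every $d\in(0,v-u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Item 1.} Suppose that there is no such pair. If $\Phi(u)>v$, then $(u+\varepsilon,v)$ is expanding for small $\varepsilon>0$. If $\Phi(v)<u$, then $(u,v-\varepsilon)$ is. Hence $\Phi(u)=v$ and $\Phi(v)=u$.

Let $u<w<v$. If $\Phi(w)=v$, then $(w,v-\varepsilon)$ is expanding, and if $\Phi(w)=u$, then $(u+\varepsilon,w)$ is. Put $m=\Psi_1(v)$ and $M=\Psi_1(u)$, which are finite. Every $\xi\in(m,M)$ is $\Psi_1(w)$ for some $w\in(u,v)$. Therefore
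\begin{equation}\label{eq:strict}
u<\Phi(w)<v\quad(u<w<v),\qquad u<\Psi_2(\xi)<v\quad(m<\xi<M).
\end{equation}
Passing to a limit of translates, we obtain an entire solution with values in $[m,M]\times[u,v]$ and with $y(0)=v$.

Suppose that $y(t)=v$. The second equation gives $\Psi_2(p_4*x(t))\ge v$, so $p_4*x(t)=M$ by \eqref{eq:strict}. Thus $x(s)=M$ for all $s\in t-\supp p_4$. For such $s$,
\[
(\mu_A+\kappa_1M)f(u)=M=x(s)\le(\mu_A+\kappa_1M)f(p_2*y(s)).
\]
Since $p_2*y\ge u$, this gives $f(p_2*y(s))=f(u)$, hence $\Phi(p_2*y(s))=v$. By \eqref{eq:strict}, $p_2*y(s)=u$. So $y=u$ on $t-J$, where $J$ is an open interval contained in $\supp p_2+\supp p_4$.

The same argument with the inequalities reversed shows that $y(t)=u$ implies $y=v$ on $t-J$. Hence $y=v$ on $-2jJ$ and $y=u$ on $-(2j+1)J$ for every $j\geq1$. These two intervals overlap for large $j$, a contradiction.

\emph{Item 2.} Put $D_A(s)=\sup_t|x(t+s)-x(t)|$ and $D_B(s)=\sup_t|y(t+s)-y(t)|$, and let $k=\kappa_1f(y_0)<1$. By \eqref{eq:ineq}, $y\ge y_0$ and $\mu_A+\kappa_1x\le\mu_A/(1-k)$. Subtracting \eqref{eq:sys} at times $t+s$ and $t$ gives
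\[
D_A\le kD_A+\frac{\mu_A}{1-k}\,\omega_f(D_B),\qquad D_B\le\kappa_3D_B+\omega_g(D_A).
\]
Therefore $D_B(s)\le\Gamma(D_B(s))$ for every $s\geq0$. The function $D_B$ is continuous, because $y$ is uniformly continuous. It vanishes at $0$ and has supremum $v-u$, so it takes every value in $(0,v-u)$.
\end{proof}

\subsection{Proofs of the convergence results}

\paragraph{Item 1 of Theorem~\ref{th:main}.}
By Lemma~\ref{lem:C} and Theorem~\ref{th:bounded}(c), the solution is bounded. There is no expanding pair, so by Proposition~\ref{prop:entire} the only entire solution is $(\ell_A,\ell)$. Every limit point of the translates is thus this constant.\qed

\paragraph{Theorem~\ref{th:beyond}.}
The solution is again bounded. By item 2 of Proposition~\ref{prop:entire}, a nonconstant entire solution has $\sup y-\inf y\le d$. Item 1 of that proposition then gives an expanding pair with $v-u\le d$, contrary to the hypothesis. We conclude as before.\qed

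\paragraph{Item 4 of Theorem~\ref{th:main}.}
By item 1, we may assume that \eqref{C} fails, so that $\ell>y_0$. Choose $k\in(0,1)$ and $\varepsilon\in(0,\ell-y_0)$ such that $|\Phi(y)-\ell|\le k|y-\ell|$ whenever $|y-\ell|\le\varepsilon$.

Let $(u,v)$ be expanding. If $u\ge\ell-\varepsilon$, then $v-\ell<k(\ell-u)$, and then $\ell-u<k(v-\ell)$, which is absurd. So $u<\ell-\varepsilon$, and likewise $v>\ell+\varepsilon$.

Fix $M>\Phi(y_0)$. Let $\chi:[y_0,\infty)\to[0,\infty)$ be the increasing piecewise affine bijection that lengthens by $M$ each of the two intervals $k\varepsilon\le|y-\ell|\le\varepsilon$ and has slope $1$ elsewhere. Then $\tilde\Phi=\chi\circ\Phi\circ\chi^{-1}$ is the map of the model
\[
\kappa_1=\kappa_3=\mu_B=0,\qquad g(x)=x,\qquad\mu_A=\tilde\Phi(0),\qquad f=\tilde\Phi/\mu_A .
\]
Its expanding pairs satisfy $v-u>2M$.

An interval of length $2M$ lies in $\chi([y_0,\ell+\varepsilon])$ or in $\chi([\ell-\varepsilon,\infty))$. Now $\Phi([y_0,\ell+\varepsilon])\subset[\ell-k\varepsilon,\infty)$ and $\Phi([\ell-\varepsilon,\infty))\subset[y_0,\ell+k\varepsilon]$. Each of these two images lies in $[y_0,\Phi(y_0)]$ and meets the interior of at most one lengthened interval. Hence, in the new model, $\Gamma(2M)\le M+\Phi(y_0)<2M$, and Theorem~\ref{th:beyond} applies.\qed

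\section{Proofs of oscillations}\label{sec:proofosc}

\subsection{Reduction to a delay system}

For $\gamma,L>0$, put $\theta=\gamma/(1-\kappa_3)$ and choose
\[
p_1(t)=p_4(t)=e^{-t},\qquad p_3(t)=\theta e^{-\theta t},\qquad p_2(t)=p_3(t-L)\one_{t\ge L}.
\]
Then $X=p_1*x$ and $Y=p_3*y$ vanish on $(-\infty,0]$ and solve, for $t\geq0$,
\begin{equation}\label{eq:dde}
X'(t)=-X(t)+(\mu_A+\kappa_1X(t))\,f(Y(t-L)),\qquad Y'(t)=\gamma\big(\Psi_2(X(t))-Y(t)\big).
\end{equation}
The solution is bounded, by Theorem~\ref{th:bounded}(b). By Section~\ref{sec:entire}, if $(X,Y)$ does not tend to $(\ell_A,\ell)$, then neither intensity converges.

A \emph{limiting solution} is a locally uniform limit of translates $(X,Y)(t_n+\cdot)$ with $t_n\to\infty$. It solves \eqref{eq:dde} on $\R$.

\subsection{Relaxation oscillations}

Let $(u,v)$ be an expanding pair. By continuity, there are $x_-<x_+$ such that
\[
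\Psi_1(v)<x_-,\qquad\Psi_2(x_-)<u,\qquad v<\Psi_2(x_+),\qquad x_+<\Psi_1(u).
\]
Define
\begin{gather*}
\sigma_1=\frac{\mu_A+\kappa_1\Psi_1(v)}{\mu_A}\log\frac{x_+-\Psi_1(v)}{x_--\Psi_1(v)},\qquad\sigma_2=1+\frac{2\kappa_1x_+}{\mu_A},\\
\sigma=\sigma_1+\sigma_2+2,\qquad R=2x_+e^\sigma .
\end{gather*}
The times $\sigma_1$ and $\sigma_2$ bound the fall and the rise of $X$. The next lemma says that an overshoot of order $R$ makes up for them in every cycle.

\begin{lemma}\label{lem:relax}
If $\Psi_1(u)\ge R$, there are $\gamma$ and $L$ such that $\liminf_{t\to\infty}Y(t)\le u$ and $\limsup_{t\to\infty}Y(t)\ge v$. Some limiting solution has the same property.
\end{lemma}

\begin{proof}
\emph{Choice of $\gamma$.} Since $X'\ge-X$, we have $X(t-s)\le e^sX(t)$ for $s\geq0$. Take $C$ with $\Psi_2(x)\le C(1+x)$. For $\gamma\ge2$, integrating the second equation gives $Y\le C(1+2X)$. Fix $\gamma\geq2$ so large that
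\[
(1-e^{-\gamma})\Psi_2(x_+)\ge v,\qquad\Psi_2(x_-)+Ce^{-\gamma}(1+2x_-)\le u .
\]
Then, for $t\ge1$,
\begin{equation}\label{eq:follow}
X\ge x_+\text{ on }[t-1,t]\ \Rightarrow\ Y(t)\ge v,\qquad X\le x_-\text{ on }[t-1,t]\ \Rightarrow\ Y(t)\le u .
\end{equation}
Put $r=\mu_A/(\mu_A+\kappa_1R)$. The hypothesis gives $f(u)\ge R/(\mu_A+\kappa_1R)$. Therefore
\begin{align}
Y(t-L)\le u\ &\Rightarrow\ X'(t)\ge r\,(R-X(t)),\label{eq:up}\\
Y(t-L)\ge v\ &\Rightarrow\ X'(t)\le-\frac{\mu_A}{\mu_A+\kappa_1\Psi_1(v)}\big(X(t)-\Psi_1(v)\big).\label{eq:down}
\end{align}
Fix $L$ with $L-\sigma_1-1\ge\max(\sigma_2,r^{-1}\log2)$. Call $t$ a \emph{release time} if $X\ge x_+$ on $[t-L-1,t]$ and $X(t)=x_+$.

\emph{Rise.} Suppose that $Y(\cdot-L)\le u$ on an interval $[s,s']$ of length at least $L-\sigma_1-1$. By \eqref{eq:up}, $X(t)\ge R(1-e^{-r(t-s)})$ there. Since
\[
\frac1r\log\frac R{R-x_+}\le\frac{2x_+}{rR}\le\sigma_2,
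\]
we have $X\ge x_+$ on $[s+\sigma_2,s']$. Moreover $X(s')\ge R/2=x_+e^\sigma$. As $X'\ge-X$, it follows that $X\ge x_+$ on $[s+\sigma_2,s'+\sigma]$, an interval of length at least $L+1$.

By \eqref{eq:follow} and \eqref{eq:down}, $X$ cannot remain above $x_+$ forever. The first $t\ge s'+\sigma$ with $X(t)=x_+$ is therefore a release time.

\emph{Fall.} Let $t$ be a release time. By \eqref{eq:follow}, $Y\ge v$ on $[t-L,t]$. By \eqref{eq:down}, $X\le x_-$ on $[t+\sigma_1,t+L]$, so $Y\le u$ on $[t+\sigma_1+1,t+L]$. The hypothesis of the previous step thus holds on $[t+L+\sigma_1+1,t+2L]$.

That hypothesis also holds on $[0,L]$. By induction, there are release times $t_n\to\infty$, which proves the first claim. A limit of the translates by $t_n$ has $0$ as a release time and satisfies $Y\le C(1+2X)$. The same induction applies to it.
\end{proof}

\paragraph{Nonconvergence in case 3(a) of Theorem~\ref{th:main}.}
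Take $u\in(y_0,y^*)$. Then $\Psi_1(u)=\infty$, and $(u,v)$ is expanding for large $v$. So Lemma~\ref{lem:relax} applies. Since $Y$ is an average of $\lambda^B$, we obtain $\underline\ell_B\le\liminf Y\le u<y^*$.\qed

\paragraph{Item 2 of Theorem~\ref{th:main}.}
Take an expanding pair, and $x_\pm$ as above. If $\Psi_1(u)=\infty$, Lemma~\ref{lem:relax} applies to the given model. Otherwise, for $\varepsilon\in(0,1)$, let $\chi$ be the continuous function equal to $\varepsilon x$ on $[0,x_+]$, equal to $x$ on $[\Psi_1(u),\infty]$, and affine in between.

The map $\zeta(r)=\mu_Ar/(1-\kappa_1r)$ is a diffeomorphism from $[0,f(u)]$ onto $[0,\Psi_1(u)]$. Let $\vartheta=\zeta^{-1}\circ\chi\circ\zeta$ on $[0,f(u)]$, and let $\vartheta$ be the identity on $[f(u),1]$. Then $\tilde f=\vartheta\circ f$ and $\tilde g=g\circ\chi^{-1}$ satisfy Assumption~\ref{ass}, with $\tilde f(0)=f(0)$. They give $\tilde\Psi_1=\chi\circ\Psi_1$ and $\tilde\Psi_2=\Psi_2\circ\chi^{-1}$, hence the same map $\Phi$.

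In the new model, use the levels $\varepsilon x_\pm$. We have $\tilde\Psi_1(v)=\varepsilon\Psi_1(v)$ and $\tilde\Psi_1(u)=\Psi_1(u)$. The times $\sigma_1,\sigma_2$ do not increase, so $\tilde R\le\varepsilon R$. Lemma~\ref{lem:relax} applies for small $\varepsilon$.\qed

\subsection{The unstable equilibrium}

\begin{lemma}\label{lem:unstable}
In case {\rm3(b)} of Theorem~\ref{th:main}, there are $\gamma$ and $L$ such that $(X,Y)$ does not tend to $(\ell_A,\ell)$. Some limiting solution has the same property as $t\to+\infty$.
\end{lemma}

\begin{proof}
We have $f'(\ell)<0<g'(\ell_A)$, and hence $\ell_A,\ell>0$. Take $\gamma=\rho:=1-\kappa_1f(\ell)$, and put $G=|\Phi'(\ell)|>1$. For any bounded nonnegative solution of \eqref{eq:dde}, the functions $\xi=X-\ell_A$ and $\eta=Y-\ell$ satisfy
\begin{equation}\label{eq:lin}
\xi'=-\rho\xi-m_1(t)\,\eta(t-L),\qquad\eta'=-\rho\eta+m_2(t)\,\xi,
\end{equation}
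where
\[
m_1(t)=(\mu_A+\kappa_1X(t))\frac{f(\ell)-f(Y(t-L))}{Y(t-L)-\ell},\qquad m_2(t)=\rho\,\frac{\Psi_2(X(t))-\Psi_2(\ell_A)}{X(t)-\ell_A}.
\]
The quotients are extended by continuity. They are positive, by monotonicity and because the two derivatives do not vanish. So $m_1$ and $m_2$ stay in some interval $[K^{-1},K]$. Their values $m_1^*,m_2^*$ at the equilibrium satisfy $m_1^*m_2^*=\rho^2G$.

Put $N(t)=|\xi(t)|+\int_{t-L}^t|\eta|$. Call $t$ a \emph{crossing time} if $\eta(t)=0$, $N(t)>0$ and, after possibly changing the sign of $(\xi,\eta)$, we have $\xi(t)\ge0$ and $\eta\le0$ on $[t-L,t]$.

\emph{Step 1: crossing times recur.} The functions $P=e^{\rho t}\xi$ and $Q=e^{\rho t}\eta$ satisfy
\[
P'=-e^{\rho L}m_1Q(\cdot-L),\qquad Q'=m_2P.
\]
Suppose that $Q\ge0$ on $[s-L,s]$ and $Q(s)>0$. Then $P$ is nonincreasing from $s$ up to the next zero of $Q$. This zero exists. Otherwise, either $P$ takes a negative value, and then $Q\to-\infty$, or $P\ge0$, and then $Q\ge Q(s)$ and $P\to-\infty$. Both are absurd. Since $Q$ has decreased, $P<0$ at this zero, which is therefore a crossing time.

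With the signs reversed and $s=0$, this gives a crossing time for our solution, because $\eta=-\ell$ on $[-L,0]$.

Now let $t_j$ be a crossing time of any bounded solution, with signs as in the definition. On $[t_j,t_j+L]$, the function $P$ is nonnegative and nondecreasing, and $P(t_j+L)>0$ because $N(t_j)>0$. So $Q\ge0$ there and $Q(t_j+L)>0$. Taking $s=t_j+L$ gives a crossing time $t_{j+1}>t_j+L$, with $\eta\ge0$ on $[t_j,t_{j+1}]$.

Write $N_j=N(t_j)$. On $[t_j,t_{j+1}]$, system \eqref{eq:lin} gives in turn
\[
\xi\le(1+K)N_j,\qquad\eta\le K(1+K)N_j/\rho,\qquad\xi\ge-K^2(1+K)N_j/\rho^2 .
\]
Hence, with $C$ independent of $j$,
\begin{equation}\label{eq:Nj}
|\xi|+|\eta|\le CN_j\quad\text{on }[t_j,t_{j+1}].
\end{equation}

\emph{Step 2: an unstable mode.} For large $L$, the implicit function theorem gives a solution $\zeta$, close to $\log G+i\pi$, of
\[
\zeta=\log G+i\pi-2\log\big(1+\zeta/(\rho L)\big).
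\]
It satisfies $\operatorname{Re}\zeta>0$ and $0<\operatorname{Im}\zeta<\pi$. Fix such an $L$ and put $z=\zeta/L$, so that $(z+\rho)^2+m_1^*m_2^*e^{-zL}=0$. Define
\[
\Pi(t)=(z+\rho)\eta(t)+m_2^*\xi(t)-m_1^*m_2^*\int_{t-L}^te^{z(t-L-s)}\eta(s)\,\rmd s .
\]
Differentiation gives $\Pi'=z\Pi+\mathcal E$, where
\[
\mathcal E(t)=(z+\rho)(m_2(t)-m_2^*)\,\xi(t)+m_2^*(m_1^*-m_1(t))\,\eta(t-L).
\]
At a crossing time,
\[
\pm\Pi(t_j)=m_2^*|\xi(t_j)|+m_1^*m_2^*\int_0^Le^{-zs}|\eta(t_j-L+s)|\,\rmd s .
\]
All the terms have arguments in $[-\operatorname{Im}\zeta,0]$, a sector of opening less than $\pi$. Hence $|\Pi(t_j)|\ge cN_j$, with $c>0$ independent of $j$.

\emph{Step 3: a bounded solution with a crossing time does not tend to $(\ell_A,\ell)$.} Suppose that it does. Then $m_i\to m_i^*$ and $0<N_j\to0$, so there are arbitrarily large $j$ with $N_j=\max_{i\ge j}N_i$. Since $\Pi$ is bounded and $\operatorname{Re}z>0$,
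\[
\Pi(t_j)=-\int_{t_j}^\infty e^{z(t_j-s)}\mathcal E(s)\,\rmd s .
\]
For those $j$, we have $|\xi|+|\eta|\le CN_j$ on $[t_j,\infty)$ by \eqref{eq:Nj}, and $\int_{t_j-L}^{t_j}|\eta|\le N_j$. Thus $|\Pi(t_j)|=o(N_j)$, contradicting Step 2.

This proves the first claim. By \eqref{eq:Nj}, it also gives $\limsup_jN_j>0$ for our solution. Take a limit of the translates by $t_j$, along a subsequence on which $N_j$ stays away from $0$. This limiting solution has $0$ as a crossing time, so Step 3 applies to it.
\end{proof}

\subsection{Limit cycles}

It remains to prove the last assertion of item 3. We use the following case of \cite[Theorem 2.1]{MPS}.

\begin{quote}
\emph{Let $F_1,F_2$ be $\mathcal C^1$ on $\R^2$, with $\partial_2F_1>0$ and $\partial_2F_2<0$. Consider a solution of
\[
Y'(t)=F_1(Y(t),X(t)),\qquad X'(t)=F_2(X(t),Y(t-L))
\]
that is bounded on a half-line $[t_0,\infty)$. Then either its $\omega$-limit set is a single nonconstant periodic orbit, or every solution in this set has $\alpha$- and $\omega$-limit sets made of equilibria.}
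\end{quote}

Suppose that $f$ and $g$ are $\mathcal C^1$ on $(0,\infty)$ with $f'<0<g'$. Then $f$ and $g$ are positive on $(0,\infty)$. By \eqref{eq:ineq}, $(X,Y)$ eventually stays in a compact subset of $(0,\infty)^2$. Modify $f$, $\Psi_2$ and the factor $\mu_A+\kappa_1X$ outside the corresponding ranges, so that the hypotheses above hold on $\R^2$.

The only equilibrium of \eqref{eq:dde} is $(\ell_A,\ell)$. In case (a) by Lemma~\ref{lem:relax}, and in case (b) by Lemma~\ref{lem:unstable}, some limiting solution does not tend to it. This excludes the second alternative, so the $\omega$-limit set is a single periodic orbit. Finally,
\[
\lambda^A_t=(\mu_A+\kappa_1X(t))f(Y(t-L)),\qquad\lambda^B_t=\mu_B+\kappa_3Y(t)+g(X(t)),
\]
and these do not converge. So the solution tends to a limit cycle, and Theorem~\ref{th:main} is proved.\qed

\subsection{Proof of Proposition~\ref{prop:ex}}

In both cases $y=p_4*x$ and $x=(\mu_A+\kappa_1p_1*x)(1-V)_+$, where $V=q*x$ and $q=p_2*p_4$.

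\paragraph{Item 1.}
Here $q(s)=(1-|s-2|)_+$, which is supported in $[1,3]$. Put
\[
M_n=128\cdot4^n,\qquad d_n=\tfrac14(1-2^{-n}),\qquad\delta_n=d_{n+1}-d_n,\qquad J_n=[4n+d_n,\,4n+1-d_n].
\]
Then $|J_n|\ge1/2$ and $M_n\delta_n^2/2=1$. We show by induction that $x\ge M_n$ on $J_n$. This holds for $n=0$, since $V=0$ on $[0,1]$.

Assume it for $n$, and let $t\in[4n+1+d_{n+1},\,4n+4-d_{n+1}]$. The interval $t-J_n$ contains a subinterval of $[1,3]$ of length $\delta_n$, on which $q$ has integral at least $\delta_n^2/2$. So $V(t)\ge1$ and $x(t)=0$.

For $t\in J_{n+1}$, it follows that $x=0$ on $t-[1,3]$, so $V(t)=0$. Moreover $t-J_n\subset[2,6]$. Hence $x(t)\ge32\cdot\frac14\cdot\frac12M_n=M_{n+1}$, which completes the induction. Finally, $y(4n+3/2)\ge M_n/2$.

\paragraph{Item 2.}
Write $\kappa=\kappa_1$ and $\delta=10/\kappa$. Here
\[
y(t)=\int_{t-1}^tx,\qquad V(t)=\int_{t-1}^ty,\qquad q(s)=(1-|s-1|)_+ .
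\]
Call $S\ge0$ a \emph{start} if $x=0$ on $[S-2,S-\delta]$. The time $0$ is a start. All estimates below hold for large $\kappa$, uniformly in the start $S$.

We have $y=0$ on $[S-1,S-\delta]$, and $y'=x\le1+\kappa y$ on $[S-\delta,S]$. Hence $V(S)\le10e^{10}/\kappa^2\le1/8$. On $[S,S+1-\delta]$,
\[
V'=y,\qquad y'=x=(1+\kappa y)(1-V)_+\ge\kappa(1-V)_+V' .
\]
While $V\le1/2$, we have $y'\ge(1+\kappa y)/2$. So $V$ reaches $1/2$ at a time $T'\le S+1/4$, and
\[
y(T')\ge\kappa\int_{1/8}^{1/2}(1-s)\,\rmd s\ge\kappa/4 .
\]
Then $V$ reaches $1$ at a time $T\le T'+2/\kappa$, and $\int_{T'}^Tx\ge\kappa\int_{1/2}^1(1-s)\,\rmd s=\kappa/8$.

The function $V$ is nondecreasing up to $S+1-\delta\geq T+1/2$, so $V\ge1$ on $[T,T+1/2]$. For $t\in[T+1/2,T+2-\delta]$ and $s\in[T',T]$, we have $q(t-s)\ge8/\kappa$, so again $V(t)\ge1$. Thus $x=0$ on $[T,T+2-\delta]$, and $T+2$ is a start.

In each of the resulting cycles, $y(T)\ge\kappa/4$ and $y(T+1)=0$. Since $\kappa f(0)>1$, we have $0\notin\I$.\qed

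\begin{thebibliography}{99}

\bibitem{BN} H.~Berestycki and L.~Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{BB} L.~Berezansky and E.~Braverman. Boundedness and persistence of delay differential equations with mixed nonlinearity. arXiv:1606.02800 (2016).

\bibitem{DiL} S.~Ditlevsen and E.~L\"ocherbach. Multi-class oscillating systems of interacting neurons. \emph{Stochastic Process. Appl.} 127 (2017), 1840--1869.

\bibitem{DL} C.~Duval and E.~Lu\c con. Local stability and rates of convergence to equilibrium for the Nonlinear Renewal Equation; applications to Hawkes processes. arXiv:2512.14214 (2025).

\bibitem{DLP} C.~Duval, E.~Lu\c con and C.~Pouzat. Interacting Hawkes processes with multiplicative inhibition. arXiv:2105.10597 (2021).

\bibitem{E} G.~A.~Enciso. A dichotomy for a class of cyclic delay systems. \emph{Math. Biosci.} 208 (2007), 63--75. arXiv:q-bio/0601015.

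\bibitem{ES} G.~A.~Enciso and E.~D.~Sontag. Global attractivity, I/O monotone small-gain theorems, and biological delay systems. \emph{Discrete Contin. Dyn. Syst.} 14 (2006), 549--578.

\bibitem{IS} A.~F.~Ivanov and A.~N.~Sharkovsky. Oscillations in singularly perturbed delay equations. \emph{Dynamics Reported (N.S.)} 1 (1992), 164--224.

\bibitem{LR} E.~Liz and G.~R\"ost. Dichotomy results for delay differential equations with negative Schwarzian. arXiv:0807.3452 (2008).

\bibitem{MPN} J.~Mallet-Paret and R.~D.~Nussbaum. Global continuation and asymptotic behaviour for periodic solutions of a differential-delay equation. \emph{Ann. Mat. Pura Appl.} 145 (1986), 33--128.

\bibitem{MPS} J.~Mallet-Paret and G.~R.~Sell. The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems with delay. \emph{J. Differential Equations} 125 (1996), 441--489.

\bibitem{S} D.~Singer. Stable orbits and bifurcation of maps of the interval. \emph{SIAM J. Appl. Math.} 35 (1978), 260--267.

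\bibitem{W} E.~M.~Wright. A non-linear difference-differential equation. \emph{J. Reine Angew. Math.} 194 (1955), 66--87.

\end{thebibliography}

\end{document}
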